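# Sharp thresholds for shotgun assembly of random graphs at every fixed radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $r\ge1$ we find the sharp threshold, with its constant, above which $G(n,p)$ is determined by its unlabelled balls of radius $r$. For $r=1,2$ the threshold was previously known up to powers of $\log n$, and for $r\ge3$ up to constant factors.

## 1. Introduction

Let $B_G(v,r)$ be the subgraph of $G$ induced by the vertices within distance $r$ of $v$, rooted at $v$. The graph $G$ is *$r$-reconstructible* if every graph with the same multiset of isomorphism classes of such balls is isomorphic to $G$. Mossel and Ross [9] asked when $G(n,p)$ has this property. We write $d=np$. Logarithms are natural, and "whp" means with probability tending to 1.

**Previous results.** Johnston, Kronenberg, Roberts and Scott [8] showed that $G(n,p)$ is whp $r$-reconstructible for $d\ll n^{-1/(2r)}$, where all components are tiny, and that this fails just above that range. The main problem is to find where reconstructibility returns. Following work of Gaudio and Mossel [3], the best bounds were as follows, with unspecified positive constants $a,b,C_0,\delta_0,p_0$.

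| $r$ | not reconstructible up to $d=$ | reconstructible from $d=$ |
|---|---|---|
| $1$ | $\frac15(n\log n)^{1/2}$ [8] | $n^{1/2}(\log n)^{C_0}$, for $p\le p_0$ (Huang–Tikhomirov [6]) |
| $2$ | $\frac13(n\log n)^{1/4}$ [8] | $n^{1/3-\delta_0}$ [8], improved to $n^{1/4}(\log n)^3$ (Chen [1]) |
| $3$ | $a\log^2n/(\log\log n)^3$ [8] | $b\log^2n/(\log\log n)^3$ [8] |
| $\ge4$ | $a(\log n)/r$ [8] | $b(\log n)/r$ [8]; also $(1+\varepsilon)\log n$ [4] |

The authors of [8] asked to determine when $G(n,p)$ is 2-reconstructible. Chen answered this up to a polylogarithmic factor. We close the gaps in all four rows. Put
$$d_1=\tfrac{\sqrt3}{2}(n\log n)^{1/2},\qquad d_2=\tfrac{\sqrt3}{2}(n\log n)^{1/4},$$
$$d_3=\frac98\,\frac{\log^2 n}{(\log\log n)^3},\qquad d_r=\frac{\log n}{2r-6}\quad(r\ge4).$$

**Theorem 1.** *Fix $r\ge1$ and $\varepsilon\in(0,1)$.*

*(a) If $n^{-1/(2r)}\ll np\le(1-\varepsilon)d_r$, then whp $G(n,p)$ is not $r$-reconstructible.*

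*(b) If $np\ge(1+\varepsilon)d_r$, and $p\le p_0$ when $r=1$, then whp $G(n,p)$ is $r$-reconstructible.*

The restriction $p\le p_0$ is inherited from [6]. For $r\le2$ our proof does not give an efficient algorithm.

**The idea.** Ding, Jiang and Ma [2] studied constant $d$ and growing $r$. They showed that the threshold is governed by the probability $\mathfrak p_j$ that two independent Poisson Galton–Watson trees reach depth $j$ and are isomorphic up to that depth. Such a collision lets one cut the graph and reattach the pieces without changing any ball. Once collisions disappear, the graph can be recovered.

We carry this principle to fixed $r$ and growing $d$. Replacing edges $uv,xy$ by $uy,xv$ requires two collisions at depth $r-1$. It also requires that none of the four pairs be joined by a path of length $2r$, and the expected number of such paths per pair is $\mu=d^{2r}/n$. This suggests the threshold equation
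$$n^2p\;\mathfrak p_{r-1}\;e^{-2\mu}\approx1 .$$
Heuristically $\mathfrak p_0=1$, $\mathfrak p_1\approx d^{-1/2}$, and $\mathfrak p_{r-1}\approx\exp\{-(2r-6)d-\frac13\sqrt d(\log d)^{3/2}\}$ for $r\ge3$. These values give the four formulas. The main task is to prove, for $r\le2$, that no larger rearrangement survives longer than this one.

**Other sources.** Edge switchings give the lower bounds for $r\le3$ in [8]. The plan of proving approximate and then exact reconstruction is from [6] and [1], and our focused corners adapt a notion of [6]. Lemma 7 and the use of random thinning appear in [1]. So do versions of Lemma 6 and of the claim in Proposition 9, for $r=2$ and $\mu\ge(\log n)^{12}$. In that range every edge lies in many cycles of length $2r+1$, whereas at the true threshold polynomially many edges lie in none. We prove all these statements in the form we need. The theorems of [6, 8] are used only for $d$ far from $d_r$.

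## 2. Twins and switchings

Graphs have vertex set $[n]$ and are identified with their edge sets. Call $G$ and $H$ *twins* if for every $v$ there is a rooted isomorphism $f_v:B_G(v,r)\to B_H(v,r)$. This is an equivalence relation, and twins have the same degrees. A graph is $r$-reconstructible exactly when all its twins are isomorphic to it.

**Lemma 2.** *Let $u,v,x,y$ be vertices of a graph $F$ such that*

- *$\operatorname{dist}_F(\{u,x\},\{v,y\})>2r$, and $\operatorname{dist}_F(u,x),\operatorname{dist}_F(v,y)\ge2r$;*
- *$B_F(u,r-1)\cong B_F(x,r-1)$ and $B_F(v,r-1)\cong B_F(y,r-1)$.*

*Then $F+uv+xy$ and $F+uy+xv$ are twins.*

*Proof.* If $w$ has $F$-distance at least $r$ from all four vertices, its ball is $B_F(w,r)$ in both graphs. Otherwise we may assume by symmetry that $j=\operatorname{dist}_F(w,u)<r$. By the distance conditions, the ball of $w$ in the first graph is the disjoint union of $B_F(w,r)$ and $B_F(v,r-1-j)$, joined only by $uv$. In the second graph the same holds with $y$ in place of $v$. ∎

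By passing to subsequences and using the results of [6, 8] in the table, we may assume $d=\Theta(d_r)$ when $r\ge3$. When $r\le2$ we may assume, for some fixed $\gamma>0$, that
$$\mu:=d^{2r}/n\ge(\log n)/100,\qquad \theta:=d^{2r-1}/n\le n^{-\gamma}.$$
Put $c_1=3/4$ and $c_2=9/16$. After changing $\varepsilon$, the hypotheses of (a) and (b) for $r\le2$ become $\mu\le(c_r-\varepsilon)\log n$ and $\mu\ge(c_r+\varepsilon)\log n$. Throughout, $n$ is sufficiently large.

## 3. Tools for $r\le2$

In Sections 3 and 4, $r\in\{1,2\}$ and $\ell=2r+1$. A *cycle* means a cycle of length $\ell$, and a *short path* is a path of length $2r-1$. Every cycle through $v$ lies in $B_G(v,r)$.

The first lemma says that edges of a random graph cannot be predicted from other edges. A *rule* $(e,W)$ consists of a pair of vertices $e$, the *target*, and a set $W$ of at most six other pairs, the *witness*. It is *active* if $W\subseteq G$. The target of an active rule is *predicted*.

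**Lemma 3.** *Let $G$ be $G(n,p)$ conditioned to contain a fixed graph $X$. Fix a finite list of rules with targets outside $X$, and an integer $L\ge1$. Let $w(e)$ be the minimum of $L$ and the number of active rules with target $e$. For $M,t>0$,*
$$\mathbb P\Big(\sum_e w(e)\le M,\ \sum_{e\in G}w(e)\ge t\Big)\le256\Big(\frac{700\,pM}{t}\Big)^{t/(256L)}.$$

*Proof.* Colour all pairs red or blue, independently and uniformly. Define $w'\le w$ in the same way as $w$, using only rules with a red target and an entirely blue witness. Given $G$, the sum $Z=\sum_{e\in G}w'(e)$ has mean at least $2^{-7}\sum_{e\in G}w(e)$. So $Z\ge2^{-8}\sum_{e\in G}w(e)$ with conditional probability at least $2^{-8}$.

Now condition instead on the colouring and the blue edges of $G$. This determines $w'$. If $\sum_e w'(e)\le M$, then $Z/L$ is a sum of independent $[0,1]$-valued variables with mean at most $\nu=pM/L$. Apply Chernoff's bound $\mathbb P(Z/L\ge s)\le(e\nu/s)^s$ with $s=t/(256L)$. ∎

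Unless stated otherwise we take $X=\emptyset$ and $L=1$. The lemma then bounds the probability that at most $M$ rules are active and at least $t$ edges of $G$ are predicted.

**Lemma 4.** *For each $\zeta>0$ there is $\kappa=\kappa(\zeta)\in(0,1/2)$ with the following property. Let $Y$ be a nonempty set of pairs with maximum degree at most 8. Let $R$ be a set of at most $\kappa n$ vertices not covered by $Y$. Let $Z$ count the paths of length $2r$ in $G(n,p)-R$ whose ends form a pair of $Y$. Then*
$$\mathbb P(Z\le\kappa\mu|Y|)\le e^{-(1-\zeta)\mu|Y|}.$$

*Proof.* We have $\mathbb EZ\ge(1-\kappa-o(1))^3\mu|Y|$. Fix one potential path, and consider another that shares exactly $j$ edges with it, where $1\le j<2r$. Merge the two end positions of the second path, so that it has $2r$ positions arranged in a circle. The shared edges cover at least $j+1$ of them. Since $Y$ has bounded degree, a covered position can be filled in $O(1)$ ways and an uncovered one in $O(n)$ ways.

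Given that the first path is present, the expected number of other paths overlapping it is therefore $O(\sum_jn^{2r-1-j}p^{2r-j})=O(\theta)$. Janson's inequality [7, Theorem 2.14] now gives, for $0<x<1$,
$$\mathbb P(Z\le x\,\mathbb EZ)\le\exp\{-(1-x+x\log x)\,\mathbb EZ/(1+O(\theta))\}.$$
Take $\kappa$ small. ∎

Put $\sigma=\kappa(1/100)$. An edge is *thin* if it lies in fewer than $\sigma\mu$ cycles. Until the end of Section 4 we assume $\mu\ge c_r\log n$.

**Lemma 5.** *There is $C=C(\gamma)\ge1$ such that whp $G=G(n,p)$ has the following properties.*

- **(P1)** *All degrees lie in $[d/2,2d]$, so $|G|\le nd$. The adjacency matrix satisfies $\|A-pJ\|\le3\sqrt d$, where $J$ is the all-ones matrix.*
- **(P2)** *Two distinct vertices are joined by at most $C$ paths of length less than $2r$, and by at most $C\mu$ paths of length $2r$. An edge and a vertex not on that edge lie together on at most $C$ cycles.*
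- **(P3)** *There are at most $n^{4/5}$ thin edges, and at most four at any vertex.*

*Proof.* (P1) follows from Chernoff's bound and Vu's theorem [10], which gives $\|A-\mathbb EA\|\le(2+o(1))\sqrt d$ whp for $p=o(1)$ and $d\ge\log^5n$.

For $j\ge2$, two given vertices are joined by $t$ internally disjoint paths of length $j$ with probability at most $(d^j/n)^t/t!$. This is at most $n^{-3}$ if $j<2r$ and $t=\lceil3/\gamma\rceil$, or if $j=2r$ and $t=\lceil20\mu\rceil$. Every path of length $j$ between the two vertices meets the interior of a maximal disjoint family. By induction on $j$, only $O(1)$ of these paths pass through any given third vertex. This proves the first sentence of (P2), and the second sentence follows from it.

We have $de^{-0.99\mu}=(n\mu)^{1/(2r)}e^{-0.99\mu}\le n^{-0.24}$. Containing given edges is an increasing event and having few paths is a decreasing one, so they are negatively correlated [5]. By Lemma 4, the expected number of thin edges is at most $n^{0.76}$, and the expected number of stars with five thin edges is at most $n^{1-1.2}$. This gives (P3). ∎

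**Lemma 6.** *For every $\delta>0$ there is $\eta>0$ such that whp the following holds for all $X\subseteq G$ with $|X|\le\eta nd$. With at most $\delta\mu|X|$ exceptions, each cycle with at least two edges in $X$ has exactly two, and they meet at a vertex of $X$-degree greater than $\eta d$.*

*Proof.* We work on the event that (P1) and (P2) hold. Put $\beta=2^{-15}\delta$, $K=1+5C/\beta$ and $\delta_1=\delta/(10K)$.

*Adjacent edges.* Let $\eta_1>0$ be small. Fix a vertex set $S$ with $1\le s=|S|\le\eta_1d$. Each short path of $K_n$ with both ends in $S$ gives a rule, whose target is its middle edge and whose witness consists of its other edges. At most $M=s^2(2d)^{2r-2}$ rules are active, and $pM\le4\eta_1\mu s$. By Lemma 3, at least $t=\delta_1\mu s/C$ edges are predicted with probability at most
$$256(2800C\eta_1/\delta_1)^{t/256}\le256n^{-2s},$$
provided $\eta_1$ is small enough. Take a union bound over $S$ and use (P2). Whp, for all $v$ and all $S\subseteq N(v)$ with $|S|\le\eta_1d$, at most $\delta_1\mu|S|$ cycles contain two edges from $v$ to $S$.

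For $Z\subseteq G$, let $U$ be the set of vertices of $Z$-degree greater than $\eta_1d$. Summing over $v\notin U$ gives
$$\#\{\text{cycles with two $Z$-edges meeting outside }U\}\le2\delta_1\mu|Z|.\tag{1}$$
We have $|U|\le2|Z|/(\eta_1d)$, and by (P1) the set $U$ spans at most $p|U|^2+3\sqrt d\,|U|$ edges. This is at most $\delta_1|Z|/C$ if $|Z|\le\eta_2nd$, for a small constant $\eta_2$. For such $Z$, (1) and (P2) give
$$\#\{\text{cycles with three consecutive $Z$-edges}\}\le3\delta_1\mu|Z|.\tag{2}$$
Taking $Z=X$ proves the lemma for $r=1$.

*Disjoint edges, $r=2$.* Fix a set $X$ of $k\ge1$ pairs, with $\rho=k/(nd)\le\eta$, and condition on $X\subseteq G$. Each path $v\,u\,y\,x\,z$ of $K_n$ with $vu,xz\in X$ and $vz\notin X$ gives the rule $(vz,\{uy,yx\})$. Let $b(e)$ count the active rules with target $e$, and let $g$ be the degree vector of $X$. By (P1), $\|g\|^2\le4dk$ and
$$\sum_eb(e)\le\|Ag\|^2\le8k^2p^2n+72d^2k=:M.$$
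Since $1/d\le n^{-1/4}\le\rho^{1/8}$, we have $pM=\mu k(8\rho+72/d)\le80\mu k\rho^{1/8}$.

Apply Lemma 3 with $L=\lceil\beta\mu\rceil\le2\beta\mu$ and $t=\delta\mu k/2$. For small $\eta$ its bound is at most $256(\rho^{1/16})^{32k}=256\rho^{2k}$. The sum of $\mathbb P(X\subseteq G)$ over all $X$ of size $k$ is at most $(2/\rho)^k$, and $\sum_{1\le k\le\eta nd}(2k/(nd))^k=o(1)$. So whp every nonempty $X\subseteq G$ of size $k\le\eta nd$ satisfies
$$\sum_{e\in G\setminus X}\min(b(e),L)<\delta\mu k/2.\tag{3}$$

Let $Z=X\cup\{e\in G\setminus X:b(e)>L\}$. By (P2), $\sum_{e\in G\setminus X}b(e)\le5C\mu k$, so $|Z|\le Kk$. If a cycle has two disjoint $X$-edges, one of its edges joins them. The cycle is counted in (2) if that edge lies in $Z$, and in (3) otherwise. The remaining exceptions are counted by (1) applied to $X$. If also $\eta\le\min(\eta_1,\eta_2/K)$, the total is at most $\delta\mu k$. ∎

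## 4. Reconstruction for $r\le2$

We show that whp $G$ has no twin other than itself.

**Lemma 7** (see [1]). *For any family $\mathcal T$ of graphs,*
$$\mathbb P(G\text{ has another twin})\le\mathbb P(G\in\mathcal T\text{ and has another twin in }\mathcal T)+2\,\mathbb P(G\notin\mathcal T).$$

*Proof.* Twins have equal probability. If $G\in\mathcal T$ has other twins but none in $\mathcal T$, map it to one of them. This is an injection into the complement of $\mathcal T$. ∎

A statement holds *for typical twins* if there is a family $\mathcal T$ of probability $1-o(1)$ such that it holds for all twins $G,H\in\mathcal T$ and all choices of the maps $f_v$. We may thus assume that both graphs have (P1)–(P3) and any finite number of other whp properties.

### 4.1 Typical twins are close

**Proposition 8.** *For every $\delta>0$, typical twins satisfy $|G\setminus H|\le5\delta nd/\sigma$.*

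*Proof.* A *corner* of $G$ is a sequence $c=(v_0,\dots,v_{\ell-1})$ tracing a cycle. Its *root* is $v_0$, and we put $e(c)=v_1v_2$. Applying $f_{v_0}$ gives a corner $c^*$ of $H$ with the same root, and $c\mapsto c^*$ is injective. By (P2), an edge $e$ equals $e(c)$ for at most $2C\mu$ corners, and for at most $2C$ corners with a given root.

Let $\beta>0$ be a small constant. An edge $e'\in H$ is a *partner* of $e\in G$ if $e'$ lies on $c^*$ for at least $\beta\mu$ corners $c$ with $e(c)=e$. Each edge has at most $2C\ell/\beta$ partners. A corner $c$ is *focused* if $c^*$ contains a partner of $e(c)$.

**Step 1: if $\beta$ is small enough, at most $\delta\mu nd$ corners are unfocused.**

Suppose not. We show that a small sample of $H$ then predicts too many edges of $G$. Put $\alpha=\delta/(16C)$ and $\tau=\gamma\alpha/6000$. Call $e$ *rich* if $e=e(c)$ for at least $\delta\mu/2$ unfocused corners. There are at least $4\alpha nd$ rich edges.

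Form $Q\subseteq H$ by keeping each edge with probability $\tau$, and form $V_0\subseteq[n]$ by keeping each vertex with probability $1/(\beta\mu)$, all independently. A corner $c$ is *caught* if its root is in $V_0$ and $c^*$ lies in $Q$. For rich $e$, let $Z_e$ count the caught unfocused corners with $e(c)=e$. Then $\mathbb EZ_e\ge\delta\tau^\ell/(2\beta)$.

Among the unfocused corners with $e(c)=e$, each shares its root with at most $2C$, and shares an edge of its image with at most $\ell\beta\mu$. Hence
$$\operatorname{Var}Z_e\le\Big(2C+\frac{\ell\beta\mu}{\beta\mu}\Big)\mathbb EZ_e=(2C+\ell)\,\mathbb EZ_e .$$
For small $\beta$, Chebyshev's inequality gives $\mathbb P(Z_e>0)\ge1/2$. So with probability at least $\alpha$, at least $\alpha nd$ edges have the form $e(c)$ with $c$ caught.

With probability $1-o(1)$ we have $|Q|\le2\tau nd$. The expected number of corners of $H$ rooted in $V_0$ is at most $2Cnd/\beta$, so with probability $1-o(1)$ there are at most $nd\log n$ of them. Fix $Q,V_0$ with all three properties. Record the labels $\lambda(v,z)=f_v^{-1}(z)$ for both orientations of each $vz\in Q$.

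Now consider any fixed triple $(Q,V_0,\lambda)$ in which $Q$ has at most $2\tau nd$ edges and at most $nd\log n$ corners rooted in $V_0$. There are at most $2^nn^{10\tau nd}$ such triples. For each of these corners $(z_0,\dots,z_{\ell-1})$ and each short path of $K_n$ from $\lambda(z_0,z_1)$ to $\lambda(z_0,z_{\ell-1})$, make a rule. Its target is the first edge of the path and its witness is the rest.

Under (P1), at most $M=(2d)^{2r-2}nd\log n$ rules are active, and $pM\le4\theta nd\log n$. By Lemma 3, the probability that (P1) holds and $\alpha nd$ edges are predicted is at most $256n^{-\gamma\alpha nd/512}$. So whp this happens for no triple, and we may assume $G$ has this property. But for the triple constructed above, $e(c)$ is predicted whenever $c$ is caught. This is a contradiction.

**Step 2: there are a constant $D$ and sets $U_a$ of at most $D$ vertices such that $f_v(a)\in U_a$ for all but $4\delta nd/\sigma$ oriented edges $(v,a)$ of $G$.**

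Let $Z_a\subseteq H$ consist of the edges $vf_v(a)$ for $v\in N_G(a)$, together with all partners of $G$-edges at $a$. Then $|Z_a|\le Kd$, where $K=2+4C\ell/\beta$. Apply Lemma 6 to $H$ with parameter $\delta/(2\ell K)$, obtaining $\eta$. Let $U_a$ be the set of vertices of $Z_a$-degree greater than $\eta d$. It has size at most $D=\lceil2K/\eta\rceil$.

Discard the unfocused corners. Also discard the $O(nd/\beta)$ corners $c$ whose root lies on a partner of $e(c)$. For a remaining corner with $v_1=a$, the cycle $c^*$ contains two edges of $Z_a$: the edge $v_0f_{v_0}(a)$, and a partner avoiding $v_0$. A cycle has $2\ell$ corners. So by Lemma 6, for all but $\delta\mu d$ of the remaining corners with $v_1=a$, these two edges meet in $U_a$. They can meet only at $f_{v_0}(a)$.

Thus $f_{v_0}(v_1)\in U_{v_1}$ for all but $3\delta\mu nd$ corners. Each orientation of an edge that is not thin begins at least $\sigma\mu$ corners. Step 2 now follows from (P3).

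By symmetry there are sets $U'_v$ of size at most $D$ with $f_{a'}^{-1}(v)\in U'_v$ for all but $4\delta nd/\sigma$ oriented edges $(a',v)$ of $H$.

**Step 3: conclusion.**

For an oriented edge $(v,a)$ of $G$, put $a'=f_v(a)$ and $v'=f_{a'}^{-1}(v)$. The map $(v,a)\mapsto(v',a')$ permutes the oriented edges of $G$. With at most $8\delta nd/\sigma$ exceptions, $a'\in U_a$ and $v'\in U'_v$. If $va\notin H$, then $a'\notin\{v,a\}$, so $v'a'\ne va$.

So if the proposition fails, at least $\delta nd$ edges of $G$ are predicted by the rules
$$(v'a',\{va\}),\qquad a'\in U_a,\quad v'\in U'_v,\quad v'a'\ne va .$$
At most $2D^2nd$ of these rules are active. For fixed sets $U_a,U'_v$, Lemma 3 bounds the probability of this by $\exp(-\Omega(nd\log n))$. There are only $\exp(O(n\log n))$ choices of the sets, so whp it happens for none of them. ∎

### 4.2 The changed edges lie in few cycles

For twins $G\ne H$, write $X=G\setminus H$, $X'=H\setminus G$ and $k=|X|=|X'|$. The graphs $X$ and $X'$ have the same degrees. Let $V_X$ be the set of vertices they cover, so $|V_X|\le2k$.

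**Proposition 9.** *For every $\delta>0$ and typical twins, at most $\delta\mu k$ cycles of $H$ contain an edge of $X'$, and at most $\delta\mu k$ cycles of $G$ contain an edge of $X$.*

*Proof.* By symmetry it suffices to treat $H$, and we may assume $\delta\le\sigma/4$. Let $S_v=\{a\in N_G(v):f_v(a)\ne a\}$. A cycle of $H$ is *displaced at $v$* if it contains an edge from $v$ to $f_v(S_v)$. Its *far path* is the short path obtained by deleting $v$.

*Claim. For typical twins and every $v$, at most $\delta\mu|S_v|$ cycles displaced at $v$ have their far path in $G$.*

Fix $v$, a set $S\subseteq[n]\setminus\{v\}$ of size $s\ge1$, and a map $g:[n]\to[n]$ that is the identity outside $S$. Take $a\in S$, a vertex $b$, and short paths $P$ from $a$ to $b$ and $P'$ from $g(a)$ to $g(b)$, both in $K_n-v$. For each such choice and each $e\in P'\setminus P$, make the rule
$$\big(e,\ (P'\setminus\{e\})\cup P\cup\{bv\}\big).$$
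By (P1) and (P2), at most $M=s\cdot C\mu\cdot3(2d)^{2r-2}$ rules are active, so $pM\le12C\theta\mu s$. By Lemma 3, the probability that (P1) and (P2) hold and $t=\delta\mu s/(2C)$ edges are predicted is $\exp(-\Omega(s\log^2n))$. There are at most $n^{2s+1}$ choices of $(v,S,g)$, so whp this never happens.

Now take $S=S_v$, and $g=f_v$ on $S$. A cycle counted in the claim has a far path $P'\subseteq G$ from $g(a)$ to $g(b)$, with $a\in S_v$ and $b\in N_G(v)$. Its preimage $P=f_v^{-1}(P')$ is a short path in $G-v$ from $a$ to $b$. If $P=P'$ as edge sets, then $b=g(a)$, and by (P2) this accounts for at most $Cs$ cycles. Otherwise $P'$ contains a predicted edge. By (P2) for $H$, this accounts for at most $Ct$ cycles. Since $Cs+Ct\le\delta\mu s$, the claim follows.

Put $s_*=\sum_{v\in V_X}|S_v|$. By (P3), at least $\sigma\mu(|S_v|-4)/2$ cycles of $G$ contain an edge from $v$ to $S_v$. Their images under $f_v$ are displaced at $v$. At most $C\mu k$ cycles of $H$ contain an edge of $X'$, and each has $\ell$ vertices. Summing over $v\in V_X$ and using the claim,
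$$\sigma\mu(s_*-8k)/2\le\delta\mu s_*+\ell C\mu k .$$
Hence $s_*\le C'k$, where $C'=16+4\ell C/\sigma$.

By Proposition 8 we may apply Lemma 6 to $X'\subseteq H$. So all but $\delta\mu k$ of the cycles containing an edge of $X'$ have all their $X'$-edges at one vertex $v\in V_X$. Such a cycle is displaced at $v$ and has its far path in $G$. By the claim, the total is at most $\delta\mu k+\delta\mu s_*\le(1+C')\delta\mu k$. Since $C'$ does not depend on $\delta$, we can rescale $\delta$. ∎

### 4.3 Proof of Theorem 1(b) for $r\le2$

Choose $\zeta\in(0,1/2)$ with $(1-\zeta)^2(c_r+\varepsilon)>c_r$, and let $\kappa=\kappa(\zeta)$. Let $G\ne H$ be typical twins satisfying Proposition 9 with $\delta=\min(\zeta\sigma/\ell,\kappa/2)$. Put $F=G\cap H$.

All but $\ell\delta k/\sigma\le\zeta k$ edges of $X$ are thin in $G$, and the same holds for $X'$ in $H$. Let $Y\subseteq X\cup X'$ consist of these thin edges, so $|Y|\ge2(1-\zeta)k$. By (P3), $Y$ has maximum degree at most 8, and $k\le2n^{4/5}$. Proposition 9 also gives:

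(i) $F$ has at most $2\delta\mu k\le\kappa\mu|Y|$ paths of length $2r$ whose ends form a pair of $Y$.

At each vertex $v$, match the $X$-edges $va$ with the $X'$-edges $va'$. When $r=2$, the map $f_v$ preserves the degrees of the neighbours of $v$. The multisets of degrees on $N_G(v)$ and $N_H(v)$ therefore agree. After cancelling common neighbours, we can choose the matching so that:

(ii) if $r=2$, then $\deg_{F\cup X}(a)=\deg_{F\cup X}(a')$ whenever $va$ is matched with $va'$ at $v$.

The pairs $\{a,a'\}$ generate a partition of $V_X$ with no singleton class.

The matchings split $X\cup X'$ into closed alternating trails. List the vertices of these trails in turn, starting each trail with an $X$-edge. Then $X$, $X'$ and the matchings are determined by a sequence of $2k$ vertices and the trail lengths. There are at most $2^k$ choices for the lengths, and then at most $4^k$ choices for $Y$.

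Fix all these data. The map $G\mapsto F=G\setminus X$ is injective, and the $G(n,p)$-probability of $G$ is at most $(2p)^k$ times that of $F$. So it remains to bound the probability of (i) and (ii) for $F\sim G(n,p)$.

Choose a set $R$ of $\lfloor\kappa n\rfloor$ vertices outside $V_X$. Condition (i) implies the event in Lemma 4, which depends only on $F-R$. Given $F-R$, the numbers of neighbours in $R$ of the vertices of $V_X$ are independent binomial variables. Their point probabilities are at most $Kd^{-1/2}$, for a constant $K\ge1$. Since no class is a singleton, (ii) has conditional probability at most $\xi^{|V_X|}$, where
$$\xi=1\ \ (r=1),\qquad\xi=K^{1/2}d^{-1/4}\ \ (r=2).$$

Each entry of the vertex sequence is either new or repeats an earlier entry. So the sum of $\xi^{|V_X|}$ over all sequences is at most $(n\xi+2k)^{2k}\le(2n\xi)^{2k}$. Here we used $k\le2n^{4/5}$, and $d\le n^{1/3}$ when $r=2$. The probability that $G$ is typical and has another typical twin is therefore at most
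$$\sum_{k\ge1}\Big(64\,n^2p\,\xi^2e^{-2(1-\zeta)^2\mu}\Big)^k .$$
The factor $n^2p\xi^2$ equals $n^{3/2}\mu^{1/2}$ for $r=1$, and $Kn^{9/8}\mu^{1/8}$ for $r=2$. In both cases it is $O(n^{2c_r}\mu)$. By the choice of $\zeta$, the sum is $o(1)$. Lemma 7 completes the proof. ∎

## 5. Non-reconstruction for $r\le2$

Assume $(\log n)/100\le\mu\le(c_r-\varepsilon)\log n$. For a quadruple $Q=(u,v,x,y)$ of distinct vertices, let $E_Q$ be the event that $uv,xy\in G$ and that $F=G-uv-xy$ satisfies the hypotheses of Lemma 2. Let $Y_Q=\{uv,vx,xy,yu\}$. Put $q=1$ if $r=1$, and $q=(4\pi d)^{-1/2}$ if $r=2$. Set
$$P_0=p^2q^2e^{-4\mu}.$$
Then $n^4P_0\ge n^{4\varepsilon-o(1)}$.

We use one calculation twice. Let $Y$ be a graph on a set $T$ of at most eight vertices. Let $S_a$, $a\in T$, be disjoint sets of size $d^{r-1}(1+O(d^{-1/3}))$. Let $R$ be a set of $n-O(d)$ vertices outside $T$ and these sets. Each $z\in R$ has a neighbour in $S_a$ with probability $(d^r/n)(1+O(d^{-1/3}))$, independently over $z$ and $a$. So the probability that there are no $z\in R$ and $ab\in Y$ with $z$ adjacent to both $S_a$ and $S_b$ is
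$$\Big(1-\frac{|Y|\mu}{n}\big(1+O(d^{-1/3})\big)\Big)^{|R|}=(1+o(1))e^{-|Y|\mu}.\tag{4}$$
For $r=1$ we always take $S_a=\{a\}$ and $R=[n]\setminus T$. For $r=2$ we take $R=[n]\setminus(T\cup N(T))$.

**First moment.** Take $T=Q$. With probability $(1+o(1))p^2$, the only edges inside $T$ are $uv$ and $xy$. If $r=2$, put $S_a=N(a)\setminus T$. By the local limit theorem, with probability $(1+o(1))q^2$ we have $|S_u|=|S_x|$ and $|S_v|=|S_y|$, with all sizes within $d^{2/3}$ of $d$. Given such sizes, with probability $1-O(\theta)$ the four sets are disjoint and their union spans no edge. For either $r$, the event in (4) with $Y=Y_Q$ then implies $E_Q$. Hence $\mathbb P(E_Q)\ge(1-o(1))P_0$.

**Second moment.** Let $Q$ and $Q'$ share $j\le3$ vertices. Take $T=Q\cup Q'$ and $Y=Y_Q\cup Y_{Q'}$, so $|Y|\ge8-\max(j-1,0)$. The event $E_Q\cap E_{Q'}$ forces at least $4-\lfloor j/2\rfloor$ specified edges inside $T$.

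For $r=2$ it also forces four equalities between degrees, of which at least $4-\lfloor j/2\rfloor$ form a forest on $T$. Given $G[T]$, the sizes $|N(a)\setminus T|$ are independent binomials. So the equalities have probability $O(q^{4-\lfloor j/2\rfloor})$, and at most $(1+o(1))q^4$ when $j=0$. Except with probability $n^{-\omega(1)}$, the sets $N(a)\setminus T$ have sizes within $d^{2/3}$ of $d$ and pairwise intersections of size at most $\sqrt d$. Let $S_a$ be the part of $N(a)\setminus T$ lying in none of the other sets.

For either $r$, the event $E_Q\cap E_{Q'}$ requires the event in (4). Therefore
$$\mathbb P(E_Q\cap E_{Q'})\le\begin{cases}(1+o(1))P_0^2,&j=0,\\ O\big(P_0^2(pq)^{-\lfloor j/2\rfloor}e^{(j-1)\mu}\big),&1\le j\le3.\end{cases}$$
There are $O(n^{8-j})$ pairs for each $j$. Since $pq\ge n^{-0.9}$ and $e^\mu\le n^{3/4}$, the pairs with $1\le j\le3$ contribute $o(n^8P_0^2)$. The pairs with $j=4$ contribute at most 24 times the first moment. By Chebyshev's inequality, whp some $E_Q$ occurs. So $G$ has a twin $H$ with $|H\setminus G|=2$.

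**The twin is not isomorphic to $G$.** Whp all degrees lie in $[d/2,2d]$. Suppose $H=\phi(G)$, where the permutation $\phi$ moves $s\ge2$ vertices. Consider the rules $(\phi(e),\{e\})$ with $\phi(e)\ne e$. At most $2ds$ are active, and at least $ds/4-s/2-2\ge ds/5$ edges of $G$ are predicted. By Lemma 3, such a $\phi$ exists with probability at most
$$o(1)+\sum_{s\ge2}256\,n^{2s}(7000p)^{ds/1280}=o(1).$$
This proves Theorem 1(a) for $r\le2$. ∎

## 6. Radius $r\ge3$

Here $d=\Theta(d_r)$, so $c\log n\le d\le\log^2n$ for some constant $c>0$. Cycles may now have any length. Put
$$m=r-3,\qquad h=\tfrac13\sqrt d\,(\log d)^{3/2}.$$
If $r=3$, then $h\sim(d/d_3)^{1/2}\log n$. If $r\ge4$, then $h=o(\log n)$. Hence
$$2md+h\le(1-\tfrac\varepsilon3)\log n\ \text{ in (a)},\qquad 2md+h\ge(1+\tfrac\varepsilon3)\log n\ \text{ in (b)}.\tag{5}$$

In a Poisson$(d)$ Galton–Watson tree, let $N_j$ count the children of the root that have exactly $j$ children. The vector $(N_j)$ determines the tree to depth 2. The $N_j$ are independent Poisson variables with means $\lambda_j=d\cdot e^{-d}d^j/j!$. Let $I=\{j:|j-d|\le2\sqrt{d\log d}\}$. Then $|I|=o(h)$ and $\sum_{j\notin I}\lambda_j=o(1)$. For $j=d+z\sqrt d\in I$, Stirling's formula gives $\log\lambda_j=\frac12(\log d-z^2)+O(1)$. Therefore
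$$\sum_{j\in I}\tfrac12\log\max(1,\lambda_j)=\frac{\sqrt d}{4}\int(\log d-z^2)_+\,dz+O(|I|)=(1+o(1))h.\tag{6}$$

### 6.1 Collisions of degree profiles

The *profile* of a vertex is the multiset of the degrees of its neighbours. Fix a small $\delta>0$. Call a vertex *high* if its degree is at least $\delta d$, and *low* otherwise. By Chernoff's bound,
$$\mathbb P\big(\mathrm{Bin}(n-O(1),p)<\delta d\big)\le e^{-(1-\delta')d},\quad\text{where }\delta'\to0\text{ as }\delta\to0.\tag{7}$$

Let $\mathcal E$ be the event that all degrees are at most $Cd$, for a large constant $C$, and every ball of radius 3 contains at most one cycle. A ball with two cycles contains a subgraph on at most 13 vertices with more edges than vertices. So Chernoff's bound and a first moment bound show that $\mathcal E$ holds whp.

**Lemma 10.** *Fix vertex sets $T_0\subset T$ with $|T|\le3\sqrt d$, and condition on $G[T]$. Consider the event that $\mathcal E$ holds and that each vertex of $T_0$ is high and has the same profile as some vertex of $T\setminus T_0$. Its probability is at most $e^{-(1-o(1))h|T_0|}$.*

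*Proof.* Expose all pairs meeting $T$, and then all pairs inside $W=T\cup N(T)$. A neighbour $z\notin T$ of $w\in T_0$ is *private* if $w$ is its only neighbour in $W$. Any other neighbour of $w$ lies on a triangle through $w$, or is the second vertex of a path of length at most 3 from $w$ to another vertex of $T$. On $\mathcal E$ there are at most $2|T|$ of these. So we may assume that the exposure gives $|W|=O(d^2)$, and that each $w\in T_0$ has between $\delta d/2$ and $Cd$ private neighbours.

Next expose all pairs meeting the non-private vertices of $W$. This determines the profiles on $T\setminus T_0$. The degrees of the private vertices are still independent, each with law $1+\mathrm{Bin}(n-|W|,p)$.

Consider the multiset of $s=\Theta(d)$ independent $\mathrm{Bin}(n-|W|,p)$ variables. If $s$ is replaced by a Poisson$(s)$ number, the multiplicities become independent Poisson variables, with means $\Theta(\lambda_j)$ for $j\in I$. A Poisson$(\lambda)$ variable has point probabilities at most $\min(1,\lambda^{-1/2})$. Conditioning on the total being $s$ costs a factor $O(\sqrt d)$. By (6), the multiset takes any given value with probability at most $e^{-(1-o(1))h}$. Each $w\in T_0$ must hit one of at most $|T|=e^{o(h)}$ values, and these events are conditionally independent. ∎

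**Lemma 11.** *Whp no high vertex has a 3-ball isomorphic to that of another vertex.*

*Proof.* By (7), the expected number of stars with $t$ low leaves is at most $nd^te^{-(1-\delta')td}$. This is $o(1)$ for a large constant $t$. On $\mathcal E$, two vertices have at most two common neighbours.

Suppose $u$ is high, $x\ne u$, and $f:B_G(u,3)\to B_G(x,3)$ is a rooted isomorphism. Then $f$ preserves the profiles of the neighbours of $u$. We can choose a set $T_0$ of $j=\lceil\sqrt d\rceil$ high neighbours of $u$ such that $T=\{u,x\}\cup T_0\cup f(T_0)$ has $2j+2$ vertices. By Lemma 10, such a configuration exists on $\mathcal E$ with probability at most $n^2d^{2j}e^{-(1-o(1))hj}$. This is $o(1)$, since $h\gg\log d$ and $hj\gg\log n$. ∎

### 6.2 Proof of Theorem 1(b)

Let $H$ be a twin of $G$.

**The case $r=3$.** Whp all vertices are high. We claim that whp no two distinct oriented edges $(u,v),(x,y)$ of $G$ have the same ordered pair of profiles. For disjoint edges, Lemma 10 bounds the probability on $\mathcal E$ by $n^4p^2e^{-(2-o(1))h}$. If the edges meet, two distinct vertices within distance 2 have the same profile, which has probability $O(nd^2)e^{-(1-o(1))h}$ on $\mathcal E$. Both bounds are $o(1)$ by (5).

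For $uv\in G$, put $y=f_u(v)$ and $x=f_y^{-1}(u)$. Each vertex has the same profile in $G$ and $H$, and each $f_z$ preserves the profiles of the neighbours of $z$. So $(x,y)$ is an oriented edge of $G$ with the same profiles as $(u,v)$. Hence $y=v$ and $uv\in H$. Thus $H=G$.

**The case $r\ge4$.** As in [2, 8], we use the identifiable vertices as labels for the rest. By (5) and (7), for small $\delta$ the expected number of connected sets of $2m$ low vertices is at most $n^{1+o(1)}e^{-2m(1-\delta')d}=o(1)$. So whp each *low component*, meaning a component of the subgraph induced by the low vertices, has at most $2r-7$ vertices. It therefore has a *centre*: a vertex within distance $r-4$ of all the others inside the component.

The map $f_v$ preserves the 3-balls of vertices within distance $r-3$ of $v$. By Lemma 11 it fixes the high ones among them. In particular, $G$ and $H$ have the same edges between high vertices.

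Define the *type* of a low component as its isomorphism class together with its edges to the labelled high vertices. If $v$ is a centre in $G$, then $f_v$ maps its component to a low component of $H$ of the same type, with centre $v$. The number of centres of a component depends only on its type. So $H$ has at least as many low components of each type as $G$. The two graphs have the same number of low vertices, so these counts are equal, and $H\cong G$. ∎

### 6.3 Proof of Theorem 1(a)

Let $\mathcal D$ be the set of depth-2 trees with $N_j=0$ for $j\notin I$ and $|N_j-\lambda_j|\le2\sqrt{\lambda_j}$ for $j\in I$. Their roots have degree $(1+o(1))d$. By (6), $|\mathcal D|\le e^{(1+o(1))h}$. By Chebyshev's inequality, the Galton–Watson probability of $\mathcal D$ is at least $(1-o(1))(3/4)^{|I|}=n^{-o(1)}$.

Call a ball of radius $4r$ *usable* if it is a tree containing a path $w_0w_1\dots w_{2m+1}$ from the root such that:

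- $w_1,\dots,w_{2m}$ have degree 2;
- after the edges of the path are deleted, the depth-2 trees at $w_0$ and $w_{2m+1}$ lie in $\mathcal D$.

This ordered pair of trees is the *label* of the ball. If there are several possible labels, choose one by a rule depending only on the isomorphism class.

In the Galton–Watson tree, take $w_1$ to be the first child of the root. The root has $s+1$ children with $d/(s+1)$ times the probability that it has $s$. So its ball is usable with probability at least $(1-o(1))\mathbb P(\mathcal D)^2(de^{-d})^{2m}$. The standard breadth-first coupling puts a ball of fixed radius in $G(n,p)$ within total variation distance $n^{-1+o(1)}$ of the Galton–Watson ball. By (5), a ball in $G(n,p)$ is therefore usable with probability $\rho\ge e^{-2md}n^{-o(1)}$.

**A collision among independent balls.** Take $N=\lfloor n^{1-\varepsilon/10}\rfloor$ independent copies $G_1,\dots,G_N$ of $G(n,p)$, each with a uniform random root. By (5), $N\rho/|\mathcal D|\to\infty$. Whp at least $N\rho/2$ of the root balls are usable. Their labels are independent and identically distributed on a set of size $|\mathcal D|^2$. By the birthday bound, whp two labels agree. Choose the first such pair of indices $i,i'$.

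**Transfer to one graph.** Explore $G_1,\dots,G_N$ in turn by breadth-first search, querying every pair that meets the root ball of radius $4r$. The first time a pair is queried in any of these graphs, copy the answer into $G$. Sample the remaining pairs independently. Every copied answer is a fresh Bernoulli$(p)$ variable, so $G\sim G(n,p)$.

Whp all $N$ root balls of radius $4r+1$ have $n^{o(1)}$ vertices. Given their isomorphism classes, which determine $i$ and $i'$, their vertex sets are independent and uniform among sets of the given sizes. So whp each of the balls with indices $i$ and $i'$ is disjoint from the other $N-1$. A pair queried both in $G_i$ and in another copy is then a non-edge in both, and likewise for $G_{i'}$. Hence whp $G$ contains two disjoint usable balls with the same label.

**The switching.** Let $uv=w_mw_{m+1}$ and $xy=w'_mw'_{m+1}$ be the middle edges of the two paths. The balls are disjoint trees with the same label, and $r-1=m+2$. So Lemma 2 applies, and $H=G-uv-xy+uy+xv$ is a twin of $G$.

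An isomorphism $\phi:G\to H$ would satisfy $B_G(z,3)\cong B_H(\phi(z),3)\cong B_G(\phi(z),3)$ for all $z$. By Lemma 11 it would fix the high vertices $w_0$ and $w_{2m+1}$. Their distance is $2m+1$ in $G$ and larger in $H$. So $H\not\cong G$, which completes the proof of Theorem 1. ∎
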